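\documentclass[11pt,a4paper]{amsart}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spr}{spr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\step}[1]{\par\vspace{5pt}\noindent\textbf{Step #1}:}

\begin{document}

\title{Potential Maximizers Need Not Be Robust to Incomplete Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the potential maximizer of a finite game survives the entry of rare types with arbitrary preferences.
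\citet{Ui} proved that it does when each rare type is committed to an action.
We show that it need not when rare types react to their opponents.
Hence robustness to canonical elaborations does not imply robustness to all elaborations, even for a strict equilibrium.
As in \citet{TJ}, we let mutants enter several populations at once.
We first give a three-player common-interest game in which arbitrarily rare mutants reduce the probability of the maximizer to zero in every equilibrium,
and then obtain a counterexample with two players and an open set of counterexamples with three.
\end{abstract}
\maketitle


\section{Introduction}

A prediction for a game can be tested by allowing the players, with small probability, to have payoffs other than those in the model.
\citet{KMa} call an equilibrium \emph{robust to incomplete information} if every such perturbation, or \emph{elaboration},
has a Bayesian--Nash equilibrium in which the prediction is almost always correct.
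The test is demanding, because the influence of a rare type can spread through higher-order beliefs, and even strict equilibria may fail it.\footnote{%
The contagion argument originates in \citet{Rub} and \citet{CvD}.}

One of the main sufficient conditions is due to \citet{Ui}:
in a potential game, an action profile that uniquely maximizes the potential is robust.
His theorem, like its extension to generalized potentials by \citet{MU}, carries a qualification.
It covers only the \emph{canonical} elaborations of \citet{KMb}, in which every rare type has a dominant action.
The original definition also admits rare types whose best responses depend on what their opponents do.
This leaves two questions, which go back to \citet{KMb} and \citet{Ui}.
Is a potential maximizer robust to all elaborations?
More generally, is an equilibrium that is robust to canonical elaborations robust to all of them?

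Several partial answers are known.
The qualification is not needed under strategic complementarities.\footnote{%
See \citet{MU}, \citet{OTe}, and \citet{OTa}.}
\citet{Pram} proves that the two notions of robustness coincide if Bayesian--Nash equilibrium is replaced by agent-normal-form correlated equilibrium.
The closest work to ours is \citet{Tak}, who retains Bayesian--Nash equilibrium and separates the two notions for \emph{sets} of action distributions.
He uses a minimal diversity game of \citet{BV}, in which the potential is maximized on a whole circle of strategy profiles.
To our knowledge, both questions have remained open for a single equilibrium.

In this paper, we answer both in the negative.
Our use of rare types resembles an idea that \citet{TJ} develop for the evolution of preferences.\footnote{%
They extend the single-population model of \citet{DEY}.
Their concern is the fitness of the entrants, whereas ours is the existence of an equilibrium close to the original one.
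We borrow their language of mutants with unrestricted preferences but do not rely on their theorems.}
They take the unit of mutation to be a tuple of preference types that enter several populations simultaneously, with unrestricted utility functions.
Each mutant merely maximizes his own utility, and yet the tuple can behave like a coalition.
In their three-player examples, the mutants take turns along a cycle and upset a Pareto-efficient strict equilibrium that no single mutant could invade.
We view the types of each player in an elaboration as a population, and we use such tuples to push the \emph{incumbents} around a cycle.

Our construction has two parts.
In the first, two incumbents choose among three colors and wish to avoid choosing the same one.
Their successful ways of doing so form a hexagon.
Four mutants, two in each population, ensure that at every point of the hexagon some incumbent wants to move on.
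The incumbents are then left with nearly uniform mixing, and they clash about one third of the time, however rare the mutants are.\footnote{%
The hexagon is the best-response cycle of \citet{Sha}.
The observation that reacting types can remove all equilibria from a circle of potential maximizers is due to \citet{Tak}.
The second part of the construction is what allows us to pass from a circle to a unique maximizer.}
In the second part, these clashes are used to spread the disturbance.
They make another incumbent, the \emph{relay}, change his action.
His new action draws a second pair of incumbents, twice as likely as the first, away from the potential maximizer and onto a hexagon of their own, where the same thing happens.
After $J$ stages the disturbance has grown by a factor of order $2^J$, while the weight of the mutants has grown only linearly.

With three players the relay can respond to clashes directly.
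We obtain a $4\times4\times2$ common-interest game with a unique optimum, and elaborations with arbitrarily rare mutants in which no player ever uses his optimal action.
With two players nobody can respond to the joint behavior of a pair, so the clash must be detected in another way.
We do this in a $5\times5$ game.
Both examples have ties in their payoffs, and we finally show that ties are not responsible for the result:
there is a nonempty open set of three-player potentials whose maximizers are not robust.
All our elaborations are finite and have private values.

Section~\ref{sec:model} contains the definitions, and Section~\ref{sec:mutants} describes the mutants.
Sections~\ref{sec:three} and~\ref{sec:two} treat games with three and two players, and Section~\ref{sec:generic} treats generic payoffs.
Section~\ref{sec:conclusion} relates the results to the earlier ones.
The proofs are in Appendix~\ref{sec:proofs}.


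\section{The Model}
\label{sec:model}

\subsection*{Potential Games and Elaborations}

Let $G$ be a game with players $N=\{1,\dots,n\}$, finite action sets $A_i$, and payoff functions $\pi_i$ on $A=\prod_{i\in N}A_i$.
As in \citet{MS}, a function $v\colon A\to\R$ is a \emph{potential} of $G$ if
\[
\pi_i(a_i,a_{-i})-\pi_i(a_i',a_{-i})=v(a_i,a_{-i})-v(a_i',a_{-i})
\]
for all $i\in N$, all $a_i,a_i'\in A_i$, and all $a_{-i}$.
It is convenient to work with the \emph{loss function} $\ell=-v$.
Every function $\ell\colon A\to\R$ is the loss function of a game, namely the common-interest game in which $\pi_i=-\ell$ for all $i$.
We call $a^*$ the \emph{potential maximizer} if it is the unique minimizer of $\ell$.
It is then a strict Nash equilibrium.

An \emph{elaboration} of $G$ consists of a countable set $T_i$ of types for each player, called population~$i$,
a common prior on $T=\prod_{i\in N}T_i$ under which every type has positive probability,
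and bounded payoff functions $u_i\colon A\times T\to\R$.
Each player observes only his own type.
A type profile of positive probability is a \emph{match}.
A type in population~$i$ is an \emph{incumbent} if $u_i(\cdot,t)=\pi_i$ in every match $t$ that contains him, and a \emph{mutant} otherwise.
In an \emph{$\varepsilon$-elaboration}, the matches that contain a mutant have total probability at most $\varepsilon$.

A mutant is \emph{committed} to an action if that action is strictly dominant in all his matches.
An elaboration is \emph{canonical} if all its mutants are committed.
It has \emph{private values} if each $u_i$ depends on $t$ only through $t_i$.
An \emph{equilibrium} of an elaboration always means a Bayesian--Nash equilibrium.
It assigns a mixed action to each type, and hence induces a distribution on $A$.

We shall specify a prior by listing the matches with positive \emph{weights}, which are proportional to their probabilities.
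The \emph{total loss} of an action for an incumbent is the sum, over his matches, of the weight times the expected value of $\ell$.
In equilibrium an incumbent uses only actions of minimal total loss.

\subsection*{The Robustness Concept}

For a pure action profile, the definitions of \citet{KMa,KMb} read as follows.

\begin{Def}
A profile $a^*\in A$ is \emph{robust} if for every $\kappa>0$ there is $\varepsilon>0$ such that
every $\varepsilon$-elaboration of $G$ has an equilibrium in which $a^*$ is played with probability at least $1-\kappa$.
It is \emph{robust to canonical elaborations} if this holds with only canonical $\varepsilon$-elaborations considered.
\end{Def}

\begin{thm}[\citealp{Ui}]\label{thm:ui}
If a finite game has a potential with a unique maximizer, then that maximizer is robust to canonical elaborations.
\end{thm}

We refute robustness by means of sequences of the following kind.

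\begin{Def}
Let $\kappa>0$.
A sequence $\E_1,\E_2,\dots$ of finite elaborations with private values \emph{overturns $a^*$ with gap $\kappa$} if
\begin{enumerate}[label=(\roman*)]
\item the probability of a match containing a mutant in $\E_J$ tends to $0$ as $J\to\infty$;
\item in every equilibrium of every $\E_J$, the profile $a^*$ is played with probability at most $1-\kappa$.
\end{enumerate}
\end{Def}

A profile that is overturned with some gap is not robust.
Since incumbents' best responses depend only on $\ell$, our results apply to every game with the stated loss function.


\section{Mutants in Two Populations}
\label{sec:mutants}

In all our games, players~1 and~2 both have three actions $0$, $1$, $2$, which we call \emph{colors} and add modulo~$3$.
They may have other actions as well.
We write $[\,\cdot\,]$ for the indicator of a condition, and $\spr p=\max_k p_k-\min_k p_k$ for the \emph{spread} of a vector $p$.

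Consider the game on the colors with loss function $[a=b]$.
Its equilibria are the pair of uniform strategies and the pairs of strategies with disjoint supports.
The latter form the hexagon
\[
(0,2)\to(1,2)\to(1,0)\to(2,0)\to(2,1)\to(0,1)\to(0,2),
\]
along which the players take turns raising their colors by one.
We want mutants who make each of these moves profitable.

\begin{Def}\label{def:escorts}
Let $t$ be a type in population~1 or~2.
The \emph{escorts} of $t$ are two mutants $t'$ and $t''$ in the other of these two populations.
Each belongs to a single match, in which he meets $t$.
The match of $t'$ has weight $1$ and the match of $t''$ has weight $2$.
If there is a third player, both matches are completed by a committed type, to be specified.
When $t$ plays $a$ and an escort plays a color $b$, the escort's utility is
\[
1+[a=b]\quad\text{for }t',\qquad 1+[a=b]+2[a=b+1]\quad\text{for }t''.
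\]
An escort's utility is $0$ when his own action is not a color.
\end{Def}

In equilibrium, escorts play only colors.
If $m'$ and $m''$ are their mixed actions, we call $\phi=m'+2m''$ the \emph{pressure} on $t$.
It is a nonnegative vector indexed by the colors, and its entries sum to $3$.
The first lemma says that when $t$ uses no colors other than $k$ and $k+1$, the pressure falls more heavily on $k$.

\begin{lem}\label{lem:escorts}
Suppose that in an equilibrium a type plays $x\in\Delta(\Z_3)$ and is under pressure $\phi$ from his escorts.
If $x_{k+2}=0$, then $\phi_k\ge\phi_{k+1}+1$.
\end{lem}

The second lemma says that when both members of a pair are pushed in this way, neither can leave any color unused.
The vectors $p$ and $q$ below will be small multiples of the two pressures, exactly or approximately.

\begin{lem}\label{lem:cycle}
Let $x,y\in\Delta(\Z_3)$, and let $p,q\in\R^{\Z_3}$ have spreads less than $1/2$. Suppose that
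\begin{enumerate}[label=\upshape(\roman*)]
\item every color in the support of $x$ minimizes $y_a+p_a$ over $a$, and every color in the support of $y$ minimizes $x_b+q_b$ over $b$;\label{c:opt}
\item for each $k$, $x_{k+2}=0$ implies $p_k>p_{k+1}$, and $y_{k+2}=0$ implies $q_k>q_{k+1}$.\label{c:push}
\end{enumerate}
Then $x$ and $y$ have full support. Consequently, $\spr y=\spr p$ and $\spr x=\spr q$.
\end{lem}

\begin{Rem}
It matters that the mutants react, and that they enter both populations.
Committed mutants would give fixed vectors $p$ and $q$.
A pair of colors minimizing $[a=b]+p_a+q_b$ would then satisfy~\ref{c:opt} and avoid a clash.
If only one incumbent had escorts, so that $q=0$, then $x=(1,0,0)$ and $y=(0,\frac12,\frac12)$ would satisfy~\ref{c:opt}, again without a clash.
\end{Rem}


\section{Three Players}
\label{sec:three}

We now attach the hexagon to a unique optimum, and add a player who responds to clashes.

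\begin{example}\label{ex:three}
Players~1 and~2 have the actions $\{*,0,1,2\}$, and player~3 has the actions $\{*,c\}$.
Let $\chi(a,b)$ be given by the following table, in which player~1 chooses the row.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{$*$} & \multicolumn{1}{c}{$0$} & \multicolumn{1}{c}{$1$} & \multicolumn{1}{c}{$2$}\\ \cline{2-5}
$*$ & $0$ & $1$ & $1$ & $1$\\ \cline{2-5}
$0$ & $0$ & $1$ & $0$ & $0$\\ \cline{2-5}
$1$ & $1$ & $0$ & $1$ & $0$\\ \cline{2-5}
$2$ & $1$ & $0$ & $0$ & $1$\\ \cline{2-5}
\end{tabular}
\end{center}
\smallskip
Let $\nu(a,b)=[a\ne *]+[b\ne *]$, and define
\[
\ell(a,b,*)=80\chi(a,b)+\nu(a,b),\qquad \ell(a,b,c)=40\chi(a,b)+5-2\nu(a,b).
\]
The loss is $0$ at $(*,*,*)$ and at least $1$ elsewhere, so $(*,*,*)$ is the potential maximizer.

The elaboration $\E_J$ has incumbents $\alpha_j$, $\beta_j$, $\gamma_j$ for $j=1,\dots,J$, in populations~1, 2, and~3, respectively.
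Population~3 also contains a mutant $\gamma_0$ who is committed to $c$.
For each $j=1,\dots,J$, the matches
\[
(\alpha_j,\beta_j,\gamma_{j-1})\quad\text{and}\quad(\alpha_j,\beta_j,\gamma_j)
\]
both have weight $w_j=100\cdot2^j$.
Finally, each $\alpha_j$ and each $\beta_j$ has escorts, whose matches are completed by $\gamma_0$.
\end{example}

The action $c$ has two effects.
It gives the other players a small reason to leave $*$, and it halves the large loss from a clash.
When $\gamma_{j-1}$ plays $c$, the first effect moves $\alpha_j$ and $\beta_j$ onto the colors, and their escorts make them clash.
By the second effect the relay $\gamma_j$ then prefers $c$, even though he is more likely to be matched with the next pair.

\begin{thm}\label{thm:three}
In Example~\ref{ex:three}, no type plays $*$ with positive probability in any equilibrium of any $\E_J$.
The sequence $(\E_J)$ overturns the potential maximizer with gap $1$.
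\end{thm}


\section{Two Players}
\label{sec:two}

With two players, the payoff of a relay is linear in the mixed actions of his opponents, so he cannot respond to the probability that two of them clash.
We therefore give player~1 a safe action $r$, which is better than the colors when his partner mixes them evenly, and we let the relay respond to $r$.

This creates a further difficulty.
The relay belongs to population~2, so he can play colors himself, and by doing so he could stop the motion around the hexagon.
To prevent this we match him frequently with an \emph{anchor}, a very likely incumbent who plays $*$.
We need not prove that the anchor does play $*$:
if he does not, the equilibrium is already far from the potential maximizer.

\begin{example}\label{ex:two}
Let $\delta=10^{-4}$, and let $\ell$ be given by the following table.
Its unique minimizer is $(*,*)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
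\begin{tabular}{r|c|c|c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{$*$} & \multicolumn{1}{c}{$0$} & \multicolumn{1}{c}{$1$} & \multicolumn{1}{c}{$2$} & \multicolumn{1}{c}{$e$}\\ \cline{2-6}
$*$ & $-\delta$ & $20$ & $20$ & $20$ & $16$\\ \cline{2-6}
$0$ & $\delta$ & $4$ & $0$ & $0$ & $12$\\ \cline{2-6}
$1$ & $4+\delta$ & $0$ & $4$ & $0$ & $8$\\ \cline{2-6}
$2$ & $4+\delta$ & $0$ & $0$ & $4$ & $8$\\ \cline{2-6}
$r$ & $500$ & $1$ & $1$ & $1$ & $4$\\ \cline{2-6}
\end{tabular}
\end{center}
\smallskip
In $\E_J$, the incumbents of population~1 are $\alpha_1,\dots,\alpha_J$ and the anchor $\bar\alpha$.
Those of population~2 are $\beta_1,\dots,\beta_J$, the relays $\gamma_1,\dots,\gamma_J$, and the anchor $\bar\beta$.
Population~2 also contains a mutant $\gamma_0$ who is committed to $e$.
Each $\alpha_j$ and each $\beta_j$ has escorts.
The other matches are as follows, where $j=1,\dots,J$.
\begin{center}
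\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
match & $(\alpha_j,\beta_j)$ & $(\alpha_j,\gamma_{j-1})$ & $(\alpha_j,\gamma_j)$ & $(\bar\alpha,\gamma_j)$ & $(\bar\alpha,\bar\beta)$\\ \hline
weight & $4000\cdot2^j$ & $2^j$ & $2^j$ & $10\cdot2^j$ & $2\cdot10^6\cdot2^J$
\end{tabular}
\end{center}
\end{example}

The table is arranged so that
\begin{equation}\label{eq:cancel}
\ell(a,e)+\ell(a,*)=12+\delta\qquad\text{for every color }a.
\end{equation}
Thus, if the previous relay plays $e$ and the next one still plays $*$, they leave $\alpha_j$ with no preference among the colors, and the escorts can do their work.

\begin{thm}\label{thm:two}
In Example~\ref{ex:two}, the sequence $(\E_J)$ overturns the potential maximizer with gap $10^{-3}$.
\end{thm}

We may add players who have a single action without affecting this result.
Together with Theorem~\ref{thm:ui}, it therefore answers both of our questions for every number of players.

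\begin{cor}
For every $n\ge2$ there is an $n$-player common-interest game whose unique optimum, a strict Nash equilibrium,
is robust to canonical elaborations but is not robust.
\end{cor}


\section{Generic Payoffs}
\label{sec:generic}

The escorts at stage $j$ have a relative weight of order $2^{-j}$.
They can move a pair only if the six corners of its hexagon have almost exactly the same loss.
In the preceding examples this equality is built into the game, and one might expect a small change in payoffs to restore robustness.
However, the equality is needed only for total losses, and these depend on the prior.
With several relays at each stage, the prior can be adjusted to offset any small change in the game.

\begin{example}\label{ex:generic}
Players~1 and~2 have the three colors as their only actions, and player~3 has the actions $\{0,1,\dots,9\}$.
Enumerate the nine pairs of colors as $c_1,\dots,c_9$, and define
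\[
\ell^0(a,b,z)=z^2+(600-60z)[a=b]+\tfrac1{100}\,[z\ge1\text{ and }(a,b)=c_z].
\]
The minimizers of $\ell^0$ are the six profiles $(a,b,0)$ with $a\ne b$.
\end{example}

A larger $z$ is more costly for player~3, but it reduces the loss from a clash.
By matching nine relays with a clashing pair and with a pair of anchors in different proportions, we can make them choose nine different actions.
The last term of $\ell^0$ then allows their weights in the next stage to adjust the loss of each pair of colors separately.

\begin{thm}\label{thm:generic}
There is an open neighborhood $U$ of $\ell^0$ in $\R^A$ such that, whenever $\ell\in U$ has a unique minimizer,
that minimizer is overturned with a positive gap.
\end{thm}

The functions with a unique minimizer form an open and dense subset of $\R^A$.
Hence the potential maximizer fails to be robust on a nonempty open set of $3\times3\times10$ potential games.


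\section{Conclusion}
\label{sec:conclusion}

The restriction to canonical elaborations cannot be removed from the theorem of \citet{Ui}, or from its generalization by \citet{MU}.
The distinction that \citet{Tak} found for sets already arises for a strict equilibrium, with two players, and, with three players, for an open set of potentials.
Our examples also show that the equivalence theorem of \citet{Pram} depends on allowing the types to correlate their actions.

The reason for the difference is that committed mutants leave the incumbents playing a potential game among themselves.
One can then select a maximizer of the expected potential, and rare mutants cannot lower this maximum by much.
Reacting mutants who enter several populations together, as in \citet{TJ}, can make every profile with high expected potential fail to be an equilibrium.
Their small weight limits how much they change the potential at any given profile, but it does not limit how far the remaining equilibria are from the optimum.

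We leave two questions unanswered.
First, our two-player example uses ties in payoffs, and we have not shown that there is an open set of two-player counterexamples.
Second, our arguments use exact best responses, since the incentives created by the escorts become very small at late stages.
They do not decide whether potential maximizers are approximately robust in the sense of \citet{HK}.


\appendix
\section{Proofs of Theorems}
\label{sec:proofs}

Below, a type \emph{plays} an action if he chooses it with probability one, and \emph{uses} it if he chooses it with positive probability.
In an expression for a total loss, ``const'' denotes a term that does not depend on the action under consideration.

\begin{proof}[Proof of Lemma~\ref{lem:escorts}]
By symmetry we may take $k=0$, so that $x_2=0$ and $x_0+x_1=1$.
The escort $t'$ maximizes $x_b$.
The escort $t''$ maximizes $x_b+2x_{b+1}$, which equals $x_0+2x_1$, $x_1$, and $2x_0$ for $b=0$, $1$, and $2$, respectively.
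In particular, $t''$ does not use color $1$.
If $x_0>x_1$, then $t'$ plays $0$, so $\phi_0\ge1$ and $\phi_1=0$.
If $x_1\ge x_0$, then $x_0+2x_1>2x_0$ and $t''$ plays $0$, so $\phi_0\ge2$ and $\phi_1\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Suppose that $x$ does not have full support.
A nonempty proper subset of $\Z_3$ is not invariant under adding $2$, so after rotating the colors we may assume that $x_0>0$ and $x_2=0$.
By~\ref{c:push} we have $p_0>p_1$, and by~\ref{c:opt} we have $y_0+p_0\le y_1+p_1$.
Hence $y_1>0$, and~\ref{c:opt} gives
\begin{equation}\label{eq:cycle}
x_1+q_1\le x_2+q_2=q_2.
\end{equation}
Since $\spr q<1/2$, it follows that $x_1<1/2$ and $x_0>1/2$.
Thus $x_0+q_0>q_2=x_2+q_2$, and so $y_0=0$.
Now~\ref{c:push} with $k=1$ gives $q_1>q_2$, which contradicts~\eqref{eq:cycle}.

Therefore $x$ has full support, and by symmetry so does $y$.
By~\ref{c:opt}, the vectors $y+p$ and $x+q$ are then constant, which gives the last assertion.
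\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The matches containing a mutant have total weight $200+6J$, while all matches together weigh more than $2^J$.
Their probability therefore tends to $0$.

Fix $J$ and an equilibrium of $\E_J$.
The type $\gamma_0$ plays $c$, and the escorts use only colors.
We assume that $\gamma_{j-1}$ plays $c$, where $1\le j\le J$, and show that $\alpha_j$ and $\beta_j$ use only colors and that $\gamma_j$ plays $c$.
The theorem then follows by induction.

\step{1} \emph{The pair uses only colors.}
We have $\chi(0,b)\le\chi(*,b)$ for all $b$.
Hence a switch by $\alpha_j$ from $*$ to $0$ changes the loss by at most $-2$ when player~3 chooses $c$, and by at most $1$ when player~3 chooses $*$.
Player~3 chooses $c$ in every match of $\alpha_j$, except possibly in $(\alpha_j,\beta_j,\gamma_j)$.
The total loss thus changes by at most $-2w_j+w_j<0$, and $\alpha_j$ does not use $*$.

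Now every type of population~1 whom $\beta_j$ meets uses only colors.
Since $\chi(a,1)\le\chi(a,*)$ for every color $a$, the same calculation for a switch from $*$ to $1$ shows that $\beta_j$ does not use $*$.

\step{2} \emph{The pair clashes.}
Let $x$ and $y$ be the mixed actions of $\alpha_j$ and $\beta_j$, and let $\phi$ and $\psi$ be the pressures on them.
If $\gamma_j$ chooses $c$ with probability $s$, put $h=w_j\big(40+40s+80(1-s)\big)\ge80w_j$.
The total losses of a color $a$ for $\alpha_j$ and of a color $b$ for $\beta_j$ are
\[
\text{const}+hy_a+40\phi_a\qquad\text{and}\qquad\text{const}+hx_b+40\psi_b.
\]
The vectors $p=40\phi/h$ and $q=40\psi/h$ have spreads at most $120/h<0.01$.
By Lemma~\ref{lem:escorts} they satisfy the hypotheses of Lemma~\ref{lem:cycle}.
Hence $\spr y<0.01$, every $y_a$ exceeds $0.3$, and the probability $\sum_a x_ay_a$ of a clash exceeds $0.3$.

\step{3} \emph{The relay plays $c$.}
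We have $\ell(a,b,c)-\ell(a,b,*)=-40\chi(a,b)+5-3\nu(a,b)$.
In the match $(\alpha_j,\beta_j,\gamma_j)$, the expectation of this difference is less than $-12-1=-13$.
The only other match of $\gamma_j$, which exists if $j<J$, has weight $2w_j$, and there the difference is at most $5$.Since $-13w_j+10w_j<0$, the type $\gamma_j$ plays $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The matches containing a mutant have total weight $2+6J$, so their probability tends to $0$.
The total weight of all matches is less than $2.01\cdot10^6\cdot2^J$.

Fix $J$ and an equilibrium of $\E_J$.
If $\bar\alpha$ chooses $*$ with probability at most $39/40$, then the match $(\bar\alpha,\bar\beta)$ alone
gives the profiles other than $(*,*)$ a probability of at least $\frac1{40}\cdot\frac2{2.01}>10^{-3}$.
We may therefore assume that $\bar\alpha$ chooses $*$ with probability greater than $39/40$.

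\step{1} \emph{The anchors play $*$.}
For $\bar\beta$, any action other than $*$ raises the loss by at least $16$ against $*$, and lowers it by at most $500$ against any other action.
Since $16\cdot\frac{39}{40}>\frac{500}{40}$, the type $\bar\beta$ plays $*$.
For $\bar\alpha$, any action other than $*$ then adds at least $2\delta\cdot2\cdot10^6\cdot2^J=400\cdot2^J$ to his total loss through the match with $\bar\beta$.
In his other matches it saves at most $20\sum_{j=1}^J10\cdot2^j<400\cdot2^J$.
Hence $\bar\alpha$ plays $*$.

\step{2} \emph{The relays.}
Let $1\le j\le J$.
After division by $2^j$, the matches of $\gamma_j$ with $\bar\alpha$, $\alpha_j$, and $\alpha_{j+1}$ have weights $10$, $1$, and $2$.
(When $j=J$, all references to $\alpha_{j+1}$ are to be omitted.)
A switch from a color to $e$ saves $4$ against $\bar\alpha$ and costs at most $12$ against any action.
Since $10\cdot4>3\cdot12$, the type $\gamma_j$ uses no color.

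The difference $\ell(a,e)-\ell(a,*)$ lies in $(0,17)$ for $a\ne r$, and equals $-496$ for $a=r$.
Since $13\cdot17<496/2$, we obtain the following.
\begin{enumerate}[label=(R\arabic*)]
\item If neither $\alpha_j$ nor $\alpha_{j+1}$ uses $r$, then $\gamma_j$ plays $*$.\label{r:off}
\item If $\alpha_j$ or $\alpha_{j+1}$ chooses $r$ with probability at least $1/2$, then $\gamma_j$ plays $e$.\label{r:on}
\end{enumerate}

\step{3} \emph{The pairs.}
The following hold for $1\le j\le J$, whatever the relays do.
\begin{enumerate}[label=(P\arabic*)]
\item If $\alpha_j$ does not use $*$, then $\beta_j$ uses only colors.\label{p:col}
\item If $\alpha_j$ does not use $*$ and $\beta_j$ uses all three colors, then $\alpha_j$ chooses $r$ with probability at least $1/2$.\label{p:full}
\item If $\alpha_j$ uses $r$, then he chooses it with probability at least $1/2$.\label{p:jump}
\end{enumerate}

For~\ref{p:col}, note that $\beta_j$ meets only $\alpha_j$ and his own escorts.
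On the rows $0$, $1$, $2$, and $r$, the loss in column $1$ is strictly smaller than the losses in columns $*$ and $e$.

For~\ref{p:full}, let $x$ be the mixed action of $\alpha_j$, let $\psi$ be the pressure on $\beta_j$, and suppose that $x_r<1/2$.
The total loss of a color $b$ for $\beta_j$ is
\begin{equation}\label{eq:beta}
4000\cdot2^j(4x_b+x_r)+4\psi_b.
\end{equation}
This is the same for the three colors, so $x_0$, $x_1$, $x_2$ differ by at most $3/(4000\cdot2^j)<1/6$.
Their sum exceeds $1/2$, so all three are positive.
The uniform mixture of the colors is therefore optimal for $\alpha_j$.
Against any color, however, this mixture has loss $4/3$ and $r$ has loss $1$.
By~\ref{p:col}, a switch to $r$ saves at least $4000\cdot2^j/3$ in the matches with $\beta_j$ and the escorts.
It costs at most $2\cdot500\cdot2^j$ in the matches with the two relays.
The switch is profitable, which is a contradiction.

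For~\ref{p:jump}, observe that in every column the loss in row $1$ is strictly smaller than the average of the losses in rows $*$ and $r$.
So $*$ and $r$ cannot both be optimal.
Thus $\alpha_j$ does not use $*$, and $\beta_j$ uses only colors by~\ref{p:col}.
Suppose that $\beta_j$ does not use the color $b$.
A switch by $\alpha_j$ from $r$ to $b$ then saves $4000\cdot2^j$ in the match with $\beta_j$.
It costs at most $8$ per unit of weight in his other matches, whose total weight is $2\cdot2^j+3$.
This contradicts the optimality of $r$.
Hence $\beta_j$ uses all three colors, and~\ref{p:full} applies.

\step{4} \emph{Induction.}
The type $\gamma_0$ plays $e$.
We assume that $\gamma_{j-1}$ plays $e$, where $1\le j\le J$, and show that $\alpha_j$ does not use $*$ and that $\gamma_j$ plays $e$.

A switch by $\alpha_j$ from $*$ to $0$ changes the loss by $2\delta$ against $*$, by $-4$ against $e$, and by a negative amount against a color.
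His total loss changes by at most $2^j(4001\cdot2\delta-4)<0$.
So $\alpha_j$ does not use $*$, and $\beta_j$ uses only colors.

Suppose that $\gamma_j$ does not play $e$.
By~\ref{r:on} and~\ref{p:jump}, neither $\alpha_j$ nor $\alpha_{j+1}$ uses $r$.
By~\ref{r:off}, the type $\gamma_j$ plays $*$.
The mixed actions $x$ of $\alpha_j$ and $y$ of $\beta_j$ now both lie in $\Delta(\Z_3)$.
Let $\phi$ be the pressure on $\alpha_j$.
By~\eqref{eq:cancel}, the total loss of a color $a$ for $\alpha_j$ is
\[
16000\cdot2^j\,y_a+2^j(12+\delta)+4\phi_a,
\]
and the total loss for $\beta_j$ is given by~\eqref{eq:beta} with $x_r=0$.
Lemmas~\ref{lem:escorts} and~\ref{lem:cycle} apply with $p=\phi/(4000\cdot2^j)$ and $q=\psi/(4000\cdot2^j)$, and show that $\beta_j$ uses all three colors.
Then $\alpha_j$ uses $r$ by~\ref{p:full}, a contradiction.
This completes the induction.

In particular, $\alpha_J$ does not use $*$.
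The match $(\alpha_J,\beta_J)$ has probability greater than $4000/(2.01\cdot10^6)>10^{-3}$, so $(*,*)$ is played with probability less than $1-10^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We first choose the neighborhood, then define the elaborations, and then analyze their equilibria.

\step{1} \emph{The neighborhood.}
Write $\ell_z$ for the $3\times3$ matrix $\ell(\cdot,\cdot,z)$.
Let $V$ be the space of $3\times3$ matrices modulo the span of the identity matrix and the all-ones matrix.
Consider the equation
\begin{equation}\label{eq:tune}
45\,\ell_0+\sum_{k=1}^9\lambda_k\ell_k=0\quad\text{in }V
\end{equation}
in the unknown $\lambda\in\R^9$, and let $L_\ell\colon\R^9\to V$ be the linear map $\lambda\mapsto\sum_k\lambda_k\ell_k$.

For $\ell=\ell^0$, the class of $\ell_0$ is zero, and for $k\ge1$ the class of $\ell_k$ is $1/100$ times that of the matrix unit at $c_k$.
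Hence $L_{\ell^0}$ is onto, and $\lambda^0=(10^{-4},\dots,10^{-4})$ solves~\eqref{eq:tune}.
Let $R$ be a linear right inverse of $L_{\ell^0}$.
For $\ell$ near $\ell^0$ the map $L_\ell R$ is invertible, and
\[
\lambda=\lambda^0-R(L_\ell R)^{-1}\big(45\,\ell_0+L_\ell\lambda^0\big)
\]
is a solution of~\eqref{eq:tune} that tends to $\lambda^0$ as $\ell\to\ell^0$.
We may thus choose an open neighborhood $U$ of $\ell^0$ on which $\max|\ell-\ell^0|<1/100$ and $0<\lambda_k<2\cdot10^{-4}$ for all $k$.

Fix $\ell\in U$ with a unique minimizer $a^*$. We have
\begin{equation}\label{eq:rem}
\ell(a,b,z)=z^2+(600-60z)[a=b]+\rho(a,b,z),\qquad|\rho|<\tfrac1{50}.
\end{equation}
It follows that $\max\ell-\min\ell<601$, that $a_1^*\ne a_2^*$, and that $a_3^*=0$.
Since $a^*$ is a strict equilibrium, there are $\tau,\mu\in(0,1)$ with the following property:
whenever each opponent of player~$i$ chooses his component of $a^*$ with probability greater than $1-\tau$,
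every action other than $a_i^*$ raises the expected loss by at least $\mu$.
Put $M=60000/\mu$.

\step{2} \emph{The elaborations.}
The incumbents of $\E_J$ are $\alpha_j$ and $\bar\alpha$ in population~1, $\beta_j$ and $\bar\beta$ in population~2, and $\gamma_j^k$ and $\bar\gamma$ in population~3,
where $1\le j\le J$ and $1\le k\le9$.
For $0\le k\le9$, population~3 also contains a mutant $\gamma_0^k$ who is committed to the action $k$.
Each $\alpha_j$ and each $\beta_j$ has escorts, whose matches are completed by $\gamma_0^0$.
With $w_j=10^4\cdot2^j$, the other matches are as follows, where $1\le j\le J$ and $1\le k\le9$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
match & $(\alpha_j,\beta_j,\gamma_j^k)$ & $(\bar\alpha,\bar\beta,\gamma_j^k)$ & $(\alpha_j,\beta_j,\gamma_{j-1}^k)$ & $(\bar\alpha,\bar\beta,\bar\gamma)$\\ \hline
weight & $kw_j$ & $(10-k)w_j$ & $\lambda_kw_j$ & $Mw_J$
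\end{tabular}
\end{center}
\smallskip
The matches containing a mutant weigh less than $36+6J$, so their probability tends to $0$.
All matches together weigh less than $(M+182)w_J$.

Fix $J$ and an equilibrium.
If one of the anchors $\bar\alpha$, $\bar\beta$, $\bar\gamma$ chooses his component of $a^*$ with probability at most $1-\tau$,
then $a^*$ is played with probability at most $1-\tau M/(M+182)$.
Assume from now on that this is not the case.
A deviation by an anchor from his component of $a^*$ then costs at least $\mu Mw_J=60000w_J$ in the match $(\bar\alpha,\bar\beta,\bar\gamma)$.
His other matches weigh less than $90w_J$, so in them it saves less than $601\cdot90w_J<60000w_J$.
Hence the anchors play $a^*$. In particular, $\bar\alpha$ and $\bar\beta$ never clash.

\step{3} \emph{The probability of a clash is close to $0$ or to $1/3$.}
Fix $j$, let $x$ and $y$ be the mixed actions of $\alpha_j$ and $\beta_j$, and put $E=\sum_ax_ay_a$.
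Let $S\ge45w_j$ be the total weight of the matches containing both types.
By~\eqref{eq:rem}, the total loss of a color $a$ for $\alpha_j$ has the form $\text{const}+hy_a+d_a$, where $h\ge60S$.
The vector $d$ collects the terms in $\rho$ and the matches with the escorts, so $\spr d\le S/25+3\cdot601$.
The same holds for $\beta_j$, with $x$ in place of $y$.
Therefore condition~\ref{c:opt} of Lemma~\ref{lem:cycle} holds for some vectors of spread at most
\[
\frac1{1500}+\frac{1803}{60S}<10^{-3}.
\]
If $y$ has full support, then $\spr x<10^{-3}$, and so $|E-\frac13|<10^{-3}$.
If $y$ does not have full support, then $y_a<10^{-3}$ for every $a$ in the support of $x$, and so $E<10^{-3}$.

\step{4} \emph{The relays.}
By~\eqref{eq:rem}, the total loss of an action $z$ for $\gamma_j^k$, divided by $w_j$, is
\[
\text{const}+10z^2-60kEz+f(z).
\]
Here $f$ collects the terms in $\rho$ and, if $j<J$, the match with the next pair.
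Its spread is at most $10/25+2\lambda_k\cdot601<1$.
Put $z_0=k$ if $y$ has full support, and $z_0=0$ otherwise.
By Step~3 we have $|60kE-20z_0|<0.54$.
The displayed loss at any $z\ne z_0$ thus exceeds the loss at $z_0$ by at least
\[
10(z-z_0)^2-0.54\,|z-z_0|-1>0.
\]
So $\gamma_j^k$ plays $k$ if $\beta_j$ uses all three colors, and plays $0$ otherwise.

\step{5} \emph{Induction.}
We show that $\gamma_j^k$ plays $k$ for all $0\le j\le J$ and $1\le k\le9$.
This is true for $j=0$.
Assume that it is true for $j-1$, and suppose that $\beta_j$ does not use all three colors.
By Step~4, every $\gamma_j^k$ plays $0$.
Summed over the matches containing both $\alpha_j$ and $\beta_j$, the loss of a pair of colors $(a,b)$ is then
\[
w_j\Big(45\,\ell(a,b,0)+\sum_{k=1}^9\lambda_k\ell(a,b,k)\Big)=\text{const}+h'[a=b]
\]
for some $h'$, by~\eqref{eq:tune}.
By~\eqref{eq:rem} we have $h'>45\cdot599\,w_j$.
Let $\phi$ and $\psi$ be the pressures on $\alpha_j$ and $\beta_j$.
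Condition~\ref{c:opt} of Lemma~\ref{lem:cycle} holds with
\[
p_a=\frac1{h'}\sum_b\phi_b\,\ell(a,b,0),\qquad q_b=\frac1{h'}\sum_a\psi_a\,\ell(a,b,0),
\]
and both vectors have spread less than $1/2$.
Moreover, $h'p_a$ is within $3/50$ of $600\phi_a$, and $h'q_b$ is within $3/50$ of $600\psi_b$.
Condition~\ref{c:push} therefore follows from Lemma~\ref{lem:escorts}.
By Lemma~\ref{lem:cycle}, the type $\beta_j$ uses all three colors, a contradiction.
So $\beta_j$ does use all three colors, and Step~4 completes the induction.

In particular, no $\gamma_J^k$ uses $a_3^*=0$, and the matches of these types have total weight $90w_J$.
Combining this with the first case in Step~2, we conclude that $(\E_J)$ overturns $a^*$ with gap $\min\{\tau M,\,90\}/(M+182)$.
\end{proof}


\end{document}
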